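\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_{Q_T}}

\begin{document}

\title[A short existence proof for a parabolic problem with a gradient term]{A short proof of existence for a Cauchy--Dirichlet parabolic problem with a superlinear gradient term}
\author{Claude}
\date{Autonomous unpublished manuscript}
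\keywords{Nonlinear parabolic equations, superlinear gradient terms, unbounded data, renormalized solutions}
\subjclass[2020]{35K55, 35K61, 35R05}

\begin{abstract}
We give a short proof of Magliocca's existence theorems for Cauchy--Dirichlet problems modelled on
\[
u_t-\dive\big(A(t,x)|\nabla u|^{p-2}\nabla u\big)=\gamma|\nabla u|^q+f(t,x),
\]
where $1<p<N$, $q<p$, and the initial datum belongs to the critical Lebesgue space. Finite energy solutions, infinite energy solutions and $L^1$ data were treated by three different arguments. Here they all come from one test function and one differential inequality. We pass to the limit by means of Mazur's lemma, without proving or quoting the strong convergence of truncations.

We also show that a lower bound on the space summability of $f$, which the original proof uses tacitly, is necessary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

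Given a bounded open set $\Omega\subset\R^N$, $N\ge2$, and a time $T>0$, we consider in the cylinder $Q_T=(0,T)\times\Omega$ the problem
\begin{equation}\label{P}\tag{P}
\begin{cases}
u_t-\dive a(t,x,u,\nabla u)=H(t,x,\nabla u)&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0,x)=u_0(x)&\text{in }\Omega.
\end{cases}
\end{equation}
The principal part is a Leray--Lions operator with exponent $p\in(1,N)$, the right-hand side satisfies $|H|\le\gamma|\nabla u|^q+f$ with $q<p$, and the data may be unbounded. The basic example is
\[
u_t-\Delta_pu=\gamma|\nabla u|^q+f .
\]
For $p=2$ this is the viscous Hamilton--Jacobi equation, a variant of the surface growth model of Kardar, Parisi and Zhang \cite{KPZ}.

Let us recall what is known. For the Laplacian and $f=0$, semigroup methods settle the Cauchy problem \cite{BASW} and the Dirichlet problem \cite{BD}. They also show that the growth $q$ imposes a minimal summability on $u_0$. These methods are not available for nonlinear operators with measurable coefficients, which were studied in \cite{Po,DNFG} for $q\le\frac{p(N+1)-N}{N+2}$.

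The superlinear range was treated by Magliocca \cite{M}, after the work of Grenon, Murat and Porretta \cite{GMP} on the stationary problem. The relevant exponent is
\begin{equation}\label{sigma}
\sigma=\frac{N(q-p+1)}{p-q},\qquad\text{that is,}\qquad (p-q)(N+\sigma)=N .
\end{equation}
Without any smallness condition, \eqref{P} has a solution for $u_0\in L^\sigma(\Omega)$ if $\sigma>1$, and for $u_0\in L^1(\Omega)$ if $\sigma<1$. The cases $\sigma\ge2$, $1<\sigma<2$ and $\sigma<1$ have separate proofs in \cite{M}. The later works \cite{MP,MO,DMS}, which deal with decay estimates and with right-hand sides depending on $u$, also divide their estimates according to $\sigma$.

Our aim is to prove the three results by a single short argument.

\subsection{Comments on the proof and comparison with earlier arguments}

In \cite{M} the a priori estimate uses power test functions if $\sigma\ge2$, and a family of regularized powers if $1<\sigma<2$. Both cases rely on the parabolic Gagliardo--Nirenberg inequality. The case $\sigma<1$ rests on Marcinkiewicz estimates and on a continuity argument with respect to the truncation level. In each case a power of the gradient higher than $q$ is then bounded. Finally, the limit is taken by quoting the a.e.\ convergence of gradients \cite{BDGO} and, if $\sigma<2$, the strong convergence of truncations \cite{BlMu,P}. We make two changes.

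\emph{One estimate.} We test the equation with a function of $z=(|u|-k(1+t))_+$. Since the level moves with speed $k$, it absorbs any bounded source term. In particular, after Young's inequality, it absorbs what is left of the gradient term on $\{z\le1\}$. So the test function need not be homogeneous, and only its growth at infinity matters. This allows the same computation for every $\sigma\ne1$. The computation also shows that $\iint_{\{|u|>K\}}|\nabla u|^q$ is small for large $K$, so no higher integrability is needed.

\emph{Convex combinations.} Smooth truncations $v_n$ of the approximate solutions satisfy equations $(v_n)_t-\dive F_n=g_n$, which are linear in $(v_n,F_n,g_n)$. By Mazur's lemma, suitable convex combinations of these equations have strongly convergent fluxes. This gives both the a.e.\ convergence of the gradients and the renormalized formulation. It takes the place of the two theorems quoted above, and it does not require the time regularization of Landes \cite{La}.

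Apart from textbook analysis, the proof uses only the solvability of \eqref{P} with bounded data and the Aubin--Lions--Simon lemma.

Several ingredients are borrowed. The idea of estimating the part of $u$ above a high level, where the data are small, comes from \cite{GMP}. The continuity argument in time is that of \cite{M}. The moving level is an additive form of the substitution $u\mapsto e^{-t}u$, used in \cite{M} to absorb the bounded part of $f$. Weights of the form $(1+z)^{-1-\theta}$ are standard for $L^1$ data \cite{BG,BDGO}, and the weights $(\eps+z)^{\sigma-2}$, with $\eps\to0$, appear in \cite{MP}. We obtain compactness from smooth truncations as in \cite{P}, we test with a small truncation of a difference as in \cite{BM}, and we use the pointwise monotonicity argument of \cite{LL}. The strong convergence of truncations has been avoided, by other means, for equations with measure data in \cite{Ma,PPP}.

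\section{Assumptions and statements}

\subsection{Assumptions}

Throughout the paper $1<p<N$ and $0<q<p$. The Carath\'eodory functions $a:Q_T\times\R\times\R^N\to\R^N$ and $H:Q_T\times\R^N\to\R$ satisfy
\begin{gather}
a(t,x,u,\xi)\cdot\xi\ge\alpha|\xi|^p,\label{A1}\tag{A1}\\
|a(t,x,u,\xi)|\le\Lambda\big(|u|^{p-1}+|\xi|^{p-1}+h(t,x)\big),\label{A2}\tag{A2}\\
\big(a(t,x,u,\xi)-a(t,x,u,\eta)\big)\cdot(\xi-\eta)>0\quad\text{if }\xi\ne\eta,\label{A3}\tag{A3}\\
|H(t,x,\xi)|\le\gamma|\xi|^q+f(t,x)\label{H}\tag{H}
\end{gather}
for a.e.\ $(t,x)$ and all $u,\xi,\eta$, where $\alpha,\Lambda,\gamma>0$ and $h\in L^{p'}(Q_T)$.

If $q>p-\frac N{N+1}$, that is $\sigma>1$, the data satisfy
\begin{equation}\label{D1}\tag{D1}
u_0\in L^\sigma(\Omega),\qquad f\in L^r(0,T;L^m(\Omega)),\qquad 1\le m,r\le\infty,
\end{equation}
where
\begin{gather}
\frac{N\sigma}{m}+\frac{N(p-2)+p\sigma}{r}\le N(p-1)+p\sigma,\label{F1}\tag{F1}\\
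m\ge m_0:=\frac{N(\sigma+p-2)}{N(p-1)+p(\sigma-1)}.\label{F0}\tag{F0}
\end{gather}
In this case we set $\beta=\frac{\sigma+p-2}{p}$. If $q<p-\frac N{N+1}$, that is $\sigma<1$, we only ask that
\begin{equation}\label{D2}\tag{D2}
u_0\in L^1(\Omega),\qquad f\in L^1(Q_T).
\end{equation}

\begin{remark}\label{rmkF0}
Condition \eqref{F0} is not written in the statements of \cite{M}, but it is used in their proofs. There the Gagliardo--Nirenberg inequality is applied with a space exponent $w$ such that $m'(\sigma-1)/\beta\le w\le p^*$, and such a $w$ exists exactly when \eqref{F0} holds. For $p=2$, the bound $m\ge m_0$ is also drawn in the description of the assumptions of \cite{M} given in \cite[Figure 2]{DMS}. It does not follow from \eqref{F1}, and it cannot be dropped. We show in Appendix \ref{sharp} that, in the whole range of $p$ and $q$ considered in \cite{M}, Theorems \ref{T1} and \ref{T2} are false for every $m<m_0$.
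\end{remark}

\subsection{Statements of the main results and comments}

The notions of solution are recalled in Definition \ref{def}. Conditions \eqref{A1}--\eqref{A3} and \eqref{H} are always assumed.

\begin{theo}[$\sigma\ge2$]\label{T1}
Let $p-\frac N{N+2}\le q<p$ and assume \eqref{D1}, \eqref{F1}, \eqref{F0}. Then \eqref{P} has a finite energy solution such that
\[
u\in C([0,T];L^\sigma(\Omega)),\qquad |u|^\beta\in L^p(0,T;W^{1,p}_0(\Omega)).
\]
\end{theo}

\begin{theo}[$1<\sigma<2$]\label{T2}
Let $p-\frac N{N+1}<q<p-\frac N{N+2}$ and assume \eqref{D1}, \eqref{F1}, \eqref{F0}. Then \eqref{P} has a renormalized solution such that
\[
u\in C([0,T];L^\sigma(\Omega)),\qquad (1+|u|)^{\beta-1}u\in L^p(0,T;W^{1,p}_0(\Omega)).
\]
\end{theo}

\begin{theo}[$\sigma<1$]\label{T3}
Let $0<q<p-\frac N{N+1}$ and assume \eqref{D2}. Then \eqref{P} has a renormalized solution $u\in C([0,T];L^1(\Omega))$.
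\end{theo}

With the correction explained in Remark \ref{rmkF0}, these statements contain \cite[Theorems 1--3]{M}. We do not use the further lower bounds on $p$ and $q$ which single out the superlinear range in \cite{M}.

\subsection{Plan of the paper}

Section \ref{main} proves the three theorems together. Section \ref{sub} explains how the same proof covers the sublinear case of \cite{M}. Appendix \ref{prel} states the two results we quote and proves the usual chain rule. Appendix \ref{sharp}, which plays no role in the existence proof, shows that \eqref{F0} is necessary.

\subsection*{Notation}

We write $X=L^p(0,T;W^{1,p}_0(\Omega))$, $p^*=\frac{Np}{N-p}$, and $\|\cdot\|_m$ for the norm of $L^m(\Omega)$. We set
\[
T_j(\tau)=\max\{-j,\min\{j,\tau\}\},\qquad
\mathcal V=\{\vp\in X\cap L^\infty(Q_T):\ \vp_t\in L^{p'}(Q_T),\ \vp(T)=0\}.
\]
The letter $c$ denotes positive constants independent of the approximation index $n$ and of the level $k$, and $A\simeq B$ means $c^{-1}B\le A\le cB$. We often use the fact that a bounded sequence in $X$, or in $L^{p'}(Q_T)$, which converges a.e.\ also converges weakly in that space.

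\section{Solutions of finite and infinite energy}\label{main}

If $u$ is measurable, a.e.\ finite and $T_j(u)\in X$ for all $j>0$, its gradient is defined by $\nabla T_j(u)=\chi_{\{|u|<j\}}\nabla u$.

\begin{definition}\label{def}
Such a function $u$ is a \emph{renormalized solution} of \eqref{P} if $H(t,x,\nabla u)\in L^1(Q_T)$, if
\begin{equation}\label{RS1}
-\io S(u_0)\vp(0)+\iq\Big[-S(u)\vp_t+a(t,x,u,\nabla u)\cdot\nabla\big(S'(u)\vp\big)\Big]=\iq H(t,x,\nabla u)S'(u)\vp
\end{equation}
for all $\vp\in\mathcal V$ and all $S\in W^{2,\infty}(\R)$ with $S'$ compactly supported, and if
\begin{equation}\label{RS2}
\lim_{j\to\infty}\frac1j\iint_{\{j\le|u|\le2j\}}a(t,x,u,\nabla u)\cdot\nabla u=0 .
\end{equation}
It is a \emph{finite energy solution} if $u\in X$ and \eqref{RS1} holds with $S(\tau)=\tau$ for all $\vp\in\mathcal V$.
\end{definition}

We fix solutions $u_n\in X\cap L^\infty(Q_T)$ of the approximating problems (see Appendix \ref{prel})
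\begin{equation}\label{Pn}\tag{$P_n$}
(u_n)_t-\dive a_n=H_n,\qquad u_n(0)=T_n(u_0),
\end{equation}
where $a_n=a(t,x,u_n,\nabla u_n)$ and $H_n=T_n(H(t,x,\nabla u_n))$.

\subsection{The a priori estimate}

We first choose the exponents. Let $s=\max\{\sigma,1\}$. If $\sigma>1$, let $\theta=0$. If $\sigma<1$, let $m=r=1$ and fix $0<\theta<\min\{p-1,\frac{1-\sigma}{N+\sigma}\}$. Set
\[
\beta=\frac{s+p-2-\theta}{p}>0,\qquad
\lambda=\min\Big\{1-\frac1r,\ \frac{s-1}{p\beta}\Big\}\in[0,1),\qquad
\mu=\frac{s-1-\lambda p\beta}{s}\ge0 .
\]
For $\sigma>1$ this agrees with the previous definition of $\beta$. We have
\begin{equation}\label{exp}
(1+\theta)\frac{p}{p-q}\le p+\frac{ps}{N},
\qquad\qquad
\frac1m+\lambda\,\frac{N-p}{N}+\mu\le1 .
\end{equation}
Indeed, by \eqref{sigma} the first inequality reads $(1+\theta)(N+\sigma)\le N+s$. The second is trivial if $\sigma<1$, because then $\lambda=\mu=0$. If $\sigma>1$ it reads $\frac{N\sigma}m\le N+\lambda\big(N(p-2)+p\sigma\big)$. This is \eqref{F1} for $\lambda=1-\frac1r$, and it is \eqref{F0} for $\lambda=\frac{\sigma-1}{p\beta}$.

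\begin{theorem}\label{tail}
As $K\to\infty$,
\[
\sup_{t\in[0,T]}\int_{\{|u_n(t)|>K\}}|u_n(t)|^s+\iint_{\{|u_n|>K\}}\Big(|u_n|^{p(\beta-1)}|\nabla u_n|^p+|\nabla u_n|^q\Big)\longrightarrow0
\quad\text{uniformly in }n.
\]
\end{theorem}

\begin{proof}
Let $\psi$ and $\Psi$ vanish on $(-\infty,0]$, and for $z>0$ let
\[
\psi(z)=\int_0^z(1+\tau)^{s-2-\theta}\,d\tau,\qquad\Psi(z)=\int_0^z\psi(\tau)\,d\tau .
\]
Since either $s>1$ and $\theta=0$, or $s=1$ and $\theta>0$, we have
\begin{equation}\label{growth}
\psi'(z)=(1+z)^{p(\beta-1)},\qquad\psi(z)\simeq z^{s-1}\simeq z^{1+\theta}\psi'(z),\qquad\Psi(z)\simeq z^s\qquad\text{for }z\ge1 .
\end{equation}
For $k\ge1$, put $z=(|u_n|-k(1+t))_+$, $Z=z\chi_{\{z>1\}}$, and
\[
y(t)=\io\Psi(z),\qquad D(t)=\io(1+z)^{p(\beta-1)}|\nabla z|^p,\qquad E(t)=\io\psi(z)|\nabla z|^q .
\]
By \eqref{growth} and by Sobolev's inequality for $(1+z)^\beta-1$,
\begin{equation}\label{sob}
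\|Z^s\|_1\le c\,y,\qquad\|Z^{p\beta}\|_{\frac N{N-p}}\le c\,D .
\end{equation}
We test \eqref{Pn} with $\psi(z)\operatorname{sign}u_n$. Precisely, we apply \eqref{chain2} to $u_n$ and to $-u_n$, with $S=\Psi$ and $\ell(t)=k(1+t)$, and we add the results. Thus $y$ is absolutely continuous, and by \eqref{A1} and \eqref{H}
\begin{equation}\label{start}
y'+\alpha D\le\gamma E+\io(f-k)\psi(z).
\end{equation}

\emph{The gradient term.} Where $z>0$, Young's inequality gives
\begin{equation}\label{young}
(\gamma+1)\psi(z)|\nabla z|^q\le\frac\alpha2\psi'(z)|\nabla z|^p+c\,\psi'(z)\Big(\frac{\psi(z)}{\psi'(z)}\Big)^{\frac p{p-q}}.
\end{equation}
For $z\le1$ the last term is at most $c_0\psi(z)$, because $\psi/\psi'$ is bounded there and $\frac p{p-q}>1$. For $z>1$ it is at most $c\,z^{p\beta+ps/N}$, by \eqref{growth} and the first inequality in \eqref{exp}. By H\"older's inequality and \eqref{sob}, $\io Z^{p\beta+ps/N}\le c\,y^{p/N}D$. Hence, for $k\ge2c_0$, \eqref{start} yields
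\begin{equation}\label{ode}
y'+\frac\alpha2D+E\le c_1\,y^{p/N}D+\io f_k\,\psi(z),\qquad f_k:=\Big(f-\frac k2\Big)_+ .
\end{equation}

\emph{The forcing term.} Since $s-1=\lambda p\beta+\mu s$, we have $\psi(z)\le c\big(1+(Z^{p\beta})^\lambda(Z^s)^\mu\big)$. The second inequality in \eqref{exp} allows us to apply H\"older's inequality. With \eqref{sob} and Young's inequality we get, whenever $y(t)\le1$,
\begin{equation}\label{force}
\io f_k\,\psi(z)\le c\,\|f_k\|_m\big(1+D^\lambda y^\mu\big)\le\frac\alpha8D+b_k,
\qquad b_k(t):=c\Big(\|f_k(t)\|_m+\|f_k(t)\|_m^{\frac1{1-\lambda}}\Big).
\end{equation}
The exponent $\frac1{1-\lambda}$ is finite and at most $r$. So, by dominated convergence,
\[
\eps_k:=\io\Psi(|u_0|-k)+\int_0^Tb_k\,dt\longrightarrow0\qquad\text{as }k\to\infty .
\]

\emph{Conclusion.} Fix $\delta\in(0,1]$ with $c_1\delta^{p/N}\le\alpha/8$, and let $k$ be so large that $\eps_k<\delta$. Then $y(0)<\delta$. If $y\le\delta$ on $[0,t]$, then \eqref{ode} and \eqref{force} give
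\begin{equation}\label{final}
y(t)+\int_0^t\Big(\frac\alpha4D+E\Big)\le\eps_k<\delta .
\end{equation}
Therefore the continuous function $y$ never reaches $\delta$, and \eqref{final} holds for all $t\le T$. Where $|u_n|>K:=2k(1+T)$ we have $1<|u_n|/2\le z\le|u_n|$ and $|\nabla z|=|\nabla u_n|$. By \eqref{growth} and \eqref{final}, the quantity in the statement is at most $c\,\eps_k$.
\end{proof}

\begin{corollary}\label{cor}
For every $j>0$ the sequence $\{T_j(u_n)\}_n$ is bounded in $X$. The sequence $\{H_n\}_n$ is bounded and equi-integrable in $L^1(Q_T)$. Moreover,
\[
\omega(j):=\sup_n\frac1j\iint_{\{|u_n|<j\}}a_n\cdot\nabla u_n\longrightarrow0\qquad\text{as }j\to\infty .
\]
\end{corollary}

\begin{proof}
Testing \eqref{Pn} with $T_j(u_n)/j$, we obtain
\begin{equation}\label{trunc}
\frac1j\iint_{\{|u_n|<j\}}a_n\cdot\nabla u_n\le\iq|H_n|\min\Big\{1,\frac{|u_n|}j\Big\}+\io|u_0|\min\Big\{1,\frac{|u_0|}j\Big\}.
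\end{equation}
On the other hand,
\begin{equation}\label{split}
|H_n|\le f+\gamma|\nabla T_j(u_n)|^q+\gamma|\nabla u_n|^q\chi_{\{|u_n|>j\}},
\end{equation}
and by Theorem \ref{tail} the last term tends to zero in $L^1(Q_T)$ as $j\to\infty$, uniformly in $n$. For large $j$ it follows that
\[
\frac\alpha j\iq|\nabla T_j(u_n)|^p\le c+\gamma\iq|\nabla T_j(u_n)|^q .
\]
Since $q<p$, the first claim holds for large $j$, hence for all $j$. In turn $\{|\nabla T_j(u_n)|^q\}_n$ is bounded in $L^{p/q}(Q_T)$, so \eqref{split} gives the second claim. Finally, $\min\{1,|u_n|/j\}\to0$ in measure as $j\to\infty$, uniformly in $n$, because $\{u_n\}_n$ is bounded in $L^1(Q_T)$. The last claim now follows from \eqref{trunc} and the equi-integrability of $\{H_n\}_n$.
\end{proof}

\subsection{Some convergence results}\label{conv}

For $j\in\mathbb N$ we fix an odd function $R=R_j\in C^2(\R)$ such that
\[
0\le R'\le1,\qquad R'=1\ \text{ on }[-j,j],\qquad R'=0\ \text{ outside }(-2j,2j),\qquad|R''|\le2/j .
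\]
Omitting the index $j$, we put
\[
v_n=R(u_n),\qquad F_n=R'(u_n)a_n,\qquad g_n=R'(u_n)H_n-R''(u_n)\,a_n\cdot\nabla u_n .
\]
By \eqref{chain1}, for $n\ge2j$,
\begin{equation}\label{lin}
(v_n)_t-\dive F_n=g_n,\qquad v_n(0)=R(u_0).
\end{equation}
By Corollary \ref{cor} and \eqref{A2}, for fixed $j$ the triples $(v_n,F_n,g_n)$ are bounded in $X\times L^{p'}(Q_T)^N\times L^1(Q_T)$, and
\begin{equation}\label{rem}
\|g_n-R'(u_n)H_n\|_{L^1(Q_T)}\le4\,\omega(2j).
\end{equation}

By the Aubin--Lions--Simon lemma, $\{R_j(u_n)\}_n$ is relatively compact in $L^1(Q_T)$ for each $j$. So is $\{u_n\}_n$, by Theorem \ref{tail} and the inequality $|u_n-R_j(u_n)|\le|u_n|\chi_{\{|u_n|>j\}}$. Passing to a diagonal subsequence, we may assume that $u_n\to u$ a.e.\ and that, for each $j$, $F_n$ converges weakly in $L^{p'}(Q_T)^N$ to some $F$. In particular $T_j(u)\in X$ for all $j$. We write $v=R(u)$.

By Mazur's lemma, for each $i\ge2j$ there is a finite convex combination $(\hat v_i,\hat F_i,\hat g_i)$ of the triples $(v_n,F_n,g_n)$ with $n\ge i$ such that
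\begin{equation}\label{mazur}
\hat F_i\to F\quad\text{\emph{strongly} in }L^{p'}(Q_T)^N\quad\text{as }i\to\infty .
\end{equation}
These combinations satisfy \eqref{lin} and the same bounds as $(v_n,F_n,g_n)$, and $\hat v_i\to v$ a.e. We choose them anew whenever we pass to a subsequence.

\begin{proposition}\label{grad}
Along a subsequence, $\nabla u_n\to\nabla u$ a.e.\ in $Q_T$ and $H_n\to H(t,x,\nabla u)$ in $L^1(Q_T)$. In particular, $F=R'(u)\,a(t,x,u,\nabla u)$.
\end{proposition}

\begin{proof}
Fix $j$ and $\eps>0$, and let $M=2\sup_n\|g_n\|_{L^1(Q_T)}$. The function $v_n-\hat v_i$ vanishes at $t=0$. Testing its equation with $T_\eps(v_n-\hat v_i)$ gives
\[
\iq(F_n-\hat F_i)\cdot\nabla T_\eps(v_n-\hat v_i)\le M\eps .
\]
As $i\to\infty$ the first factor converges strongly, by \eqref{mazur}, and the second converges weakly. Hence
\begin{equation}\label{key}
\iint_{A_n}(F_n-F)\cdot\nabla(v_n-v)\le M\eps,\qquad A_n:=\{|v_n-v|<\eps\}.
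\end{equation}
Let $\xi=\nabla T_{2j}(u)$, so that $\nabla v=R'(u)\xi$, and put
\[
d_n=\big(a_n-a(t,x,u_n,\xi)\big)\cdot(\nabla u_n-\xi)\ge0,\qquad B_n=R'(u_n)\,a(t,x,u_n,\xi).
\]
Then
\[
R'(u_n)^2d_n=(F_n-F)\cdot\nabla(v_n-v)+(F-B_n)\cdot\nabla(v_n-v)+(F_n-B_n)\cdot\big(R'(u)-R'(u_n)\big)\xi .
\]
By dominated convergence, $B_n$ converges strongly in $L^{p'}(Q_T)^N$ and $(R'(u)-R'(u_n))\xi\to0$ in $L^p(Q_T)^N$. Moreover $\chi_{A_n}\nabla(v_n-v)=\nabla T_\eps(v_n-v)\rightharpoonup0$ in $L^p(Q_T)^N$. So the integrals over $A_n$ of the last two terms tend to zero. Since $|Q_T\setminus A_n|\to0$, \eqref{key} gives
\[
\limsup_{n\to\infty}\iq\min\{1,R'(u_n)^2d_n\}\le M\eps .
\]
As $\eps$ is arbitrary, along a diagonal subsequence $R'(u_n)^2d_n\to0$ a.e., for every $j$.

At almost every point where $|u|<j$ we now have $u_n\to u$, $\xi=\nabla u$ and $d_n\to0$. At such a point \eqref{A1} and \eqref{A2} give
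\[
d_n\ge\alpha|\nabla u_n|^p-c(t,x)\big(1+|\nabla u_n|+|\nabla u_n|^{p-1}\big),
\]
so $\{\nabla u_n\}_n$ is bounded. Each cluster point $\eta$ satisfies $(a(t,x,u,\eta)-a(t,x,u,\xi))\cdot(\eta-\xi)=0$, and hence $\eta=\xi$ by \eqref{A3}. This proves that $\nabla u_n\to\nabla u$ a.e., which identifies $F$. The convergence of $H_n$ follows from Corollary \ref{cor} and Vitali's theorem.
\end{proof}

\subsection{The existence result}

\begin{proof}[Proof of Theorems \ref{T1}, \ref{T2} and \ref{T3}]
\emph{The renormalized formulation.} Let $S$ and $\vp$ be as in \eqref{RS1}, and let $j$ be so large that $S'$ is supported in $(-j,j)$. Then $S\circ R=S$, $S'\circ R=S'$ and $R'S'=S'$. Formula \eqref{chain1} for $\hat v_i$ reads
\[
-\io S(u_0)\vp(0)+\iq\Big[-S(\hat v_i)\vp_t+\hat F_i\cdot\nabla\big(S'(\hat v_i)\vp\big)\Big]=\iq\hat g_i\,S'(\hat v_i)\vp .
\]
As $i\to\infty$, $S(\hat v_i)\to S(u)$ and $S'(\hat v_i)\vp\to S'(u)\vp$ boundedly a.e., and the latter also converges weakly in $X$. By \eqref{mazur}, the left-hand side tends to the left-hand side of \eqref{RS1}. Here we use that $F=a(t,x,u,\nabla u)$ on $\{|u|<j\}$, while $\nabla(S'(u)\vp)=0$ a.e.\ elsewhere. As for the right-hand side, \eqref{rem} and Proposition \ref{grad} give
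\[
\limsup_{i\to\infty}\|\hat g_i-R'(u)H(t,x,\nabla u)\|_{L^1(Q_T)}\le4\,\omega(2j).
\]
So the two sides of \eqref{RS1} differ by at most $4\,\omega(2j)\|S'\|_{L^\infty}\|\vp\|_{L^\infty}$. They do not depend on $j$, and therefore they are equal. Condition \eqref{RS2} follows from Fatou's lemma:
\[
\frac1j\iint_{\{|u|\le2j\}}a(t,x,u,\nabla u)\cdot\nabla u\le\liminf_{n\to\infty}\frac1j\iint_{\{|u_n|<3j\}}a_n\cdot\nabla u_n\le3\,\omega(3j).
\]

\emph{Continuity in time.} By \eqref{RS1} with $S=R_j$, Lemma \ref{chain} applies to $R_j(u)$. This function is bounded and belongs to $C([0,T];L^1(\Omega))$, hence it belongs to $C([0,T];L^s(\Omega))$. By Theorem \ref{tail} and Fatou's lemma, $R_j(u)\to u$ in $L^\infty(0,T;L^s(\Omega))$. Thus $u\in C([0,T];L^s(\Omega))$, and Theorem \ref{T3} is proved.

\emph{The energy.} Theorem \ref{tail} and Corollary \ref{cor} show that $(1+|u_n|)^{\beta-1}|\nabla u_n|$ is bounded in $L^p(Q_T)$. Hence $(1+|u_n|)^{\beta-1}u_n$ is bounded in $X$, and its a.e.\ limit belongs to $X$. This proves Theorem \ref{T2}.

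If $s\ge2$, then $\beta\ge1$, so $u_n$ and $|u_n|^\beta$ are bounded in $X$ as well, and $u,|u|^\beta\in X$. By \eqref{A2}, $a_n$ is bounded in $L^{p'}(Q_T)^N$, so it converges weakly to $a(t,x,u,\nabla u)$. We write \eqref{chain1} for $u_n$ with $S(\tau)=\tau$ and let $n\to\infty$. This shows that $u$ is a finite energy solution, and proves Theorem \ref{T1}.
\end{proof}

\section{On the sublinear problem}\label{sub}

The existence result of \cite[Section 7]{M} follows from the same proof.

\begin{theorem}
Let $u_0\in L^s(\Omega)$ and $f\in L^1(0,T;L^s(\Omega))$, where either $1<s<\infty$ and $q\le\frac p2$, or $s=1$ and $q<\frac p2$. Then the conclusion of Theorem \ref{T1}, \ref{T2} or \ref{T3} holds with $s$ in place of $\sigma$, according as $s\ge2$, $1<s<2$ or $s=1$.
\end{theorem}

\begin{proof}
Take $\theta=0$ if $s>1$, and a small $\theta\in(0,p-1)$ if $s=1$, so that $(1+\theta)\frac p{p-q}\le2$. Take $m=s$ and $r=1$. Then $\lambda=0$, $\mu=1-\frac1s$, and the second inequality in \eqref{exp} holds. For $z>1$ the last term of \eqref{young} is now at most $c\,z^s$, so \eqref{ode} holds with $c_1y$ in place of $c_1y^{p/N}D$. Gronwall's lemma gives \eqref{final} with $\delta=1$ and with $e^{c_1T}\eps_k$ in place of $\eps_k$. The rest of Section \ref{main} is unchanged.
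\end{proof}

\appendix

\section{The approximating problem and the chain rule}\label{prel}

We quote two classical results, both of which are also used in \cite{M}.

\emph{Bounded data} (see \cite{Li,La,G}). If \eqref{A1}--\eqref{A3} hold, $H$ is a bounded Carath\'eodory function and $u_0\in L^\infty(\Omega)$, then \eqref{P} has a weak solution in $X\cap L^\infty(Q_T)$. This provides the solutions of \eqref{Pn}.

\emph{The Aubin--Lions--Simon lemma} \cite[Corollary 4]{S}. A bounded subset of $X$ whose time derivatives are bounded in $L^1(0,T;W^{-1,p'}(\Omega)+L^1(\Omega))$ is relatively compact in $L^p(Q_T)$.

The next lemma is also well known (see \cite{P,DP}), and we include a proof for completeness. Testing an equation with $S'(v)$ means using \eqref{chain2} with $\ell=0$ and $S(0)=0$.

\begin{lemma}\label{chain}
Let $v\in X$, $F\in L^{p'}(Q_T)^N$ and $g\in L^1(Q_T)$ satisfy $v_t-\dive F=g$ in $\mathcal D'(Q_T)$. Then $v\in C([0,T];L^1(\Omega))$. Let $S\in C^1(\R)$ have a bounded Lipschitz derivative (a locally Lipschitz derivative suffices if $v$ is bounded). Then, for all $\vp\in\mathcal V$,
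\begin{equation}\label{chain1}
-\io S(v(0))\vp(0)+\iq\Big[-S(v)\vp_t+F\cdot\nabla\big(S'(v)\vp\big)\Big]=\iq g\,S'(v)\vp .
\end{equation}
If $\ell\in C^1([0,T])$ and $S'(-\ell(t))=0$ for all $t$, then $t\mapsto\io S(v-\ell)$ is absolutely continuous and
\begin{equation}\label{chain2}
\frac d{dt}\io S(v-\ell)+\io F\cdot\nabla S'(v-\ell)=\io(g-\ell')\,S'(v-\ell)\qquad\text{for a.e. }t .
\end{equation}
\end{lemma}

\begin{proof}
For $\zeta\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$, the function $t\mapsto\io v\zeta$ has weak derivative $\io(g\zeta-F\cdot\nabla\zeta)$. This remains true on $(-T,2T)$ if we reflect $v$ evenly, and $F$ and $g$ oddly, across $t=0$ and $t=T$. Mollifying in time, we get
\[
\io(v_\eps)_t\,\zeta+\io F_\eps\cdot\nabla\zeta=\io g_\eps\zeta\qquad\text{for all such $\zeta$ and all }t\in[0,T],
\]
where $(v_\eps,F_\eps,g_\eps)\to(v,F,g)$ strongly in $X\times L^{p'}(Q_T)^N\times L^1(Q_T)$.

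Let $\Theta(\tau)=\int_0^\tau T_1$. Taking $\zeta=T_1(v_\eps-v_{\eps'})$ in the difference of two such identities, we see that $t\mapsto\io\Theta(v_\eps-v_{\eps'})$ tends to zero in $W^{1,1}(0,T)$, hence uniformly, as $\eps,\eps'\to0$. By Jensen's inequality, $\{v_\eps\}$ is a Cauchy family in $C([0,T];L^1(\Omega))$.

The choices $\zeta=S'(v_\eps)\vp$ and $\zeta=S'(v_\eps-\ell)$ give \eqref{chain1} and the integrated form of \eqref{chain2} for $(v_\eps,F_\eps,g_\eps)$. Along a subsequence these test functions converge boundedly a.e.\ and weakly in $X$, so we may let $\eps\to0$.
\end{proof}

\section{On the sharpness of the assumption on \texorpdfstring{$m$}{m}}\label{sharp}

Let $\max\{\frac p2,\,p-\frac N{N+1}\}<q<p$, which is the range of \cite[Theorems 1 and 2]{M}. Then $m_0>1$. By \eqref{sigma}, the inequality $q>\frac p2$ is equivalent to $N(p-2)+p\sigma>0$, and also to $\sigma<\beta p^*$. Condition \eqref{F1} holds with equality at $(m,r)=(m_0,\frac{\sigma+p-2}{p-1})$, so for every larger $r$ it allows some $m<m_0$. For instance, if $N=3$, $p=2$ and $q=\frac75$, then $\sigma=2$ and $m_0=\frac65$, while $(m,r)=(\frac87,4)$ satisfies \eqref{F1}.

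Let $\Omega$ be the unit ball, $\kappa=\frac N{\beta p^*}$, and
\begin{equation}\label{ex}
a=|\xi|^{p-2}\xi,\qquad u_0=|x|^{-\kappa},\qquad H=f=(N-1)\kappa^{p-1}|x|^{-\kappa(p-1)-p}.
\end{equation}
Since $\kappa\sigma<N$ and $\kappa(p-1)+p=N/m_0$, we have $u_0\in L^\sigma(\Omega)$ and $f\in L^\infty(0,T;L^m(\Omega))$ for every $m<m_0$.

\begin{theorem}
With the data \eqref{ex}, no function $u$ with truncations in $X$ satisfies both \eqref{RS1} and
\begin{equation}\label{en}
\iq(1+|u|)^{\sigma-2}|\nabla u|^p<\infty .
\end{equation}
Consequently, Theorems \ref{T1} and \ref{T2} fail for every pair $(m,r)$ with $m<m_0$.
\end{theorem}

\begin{proof}
The regularity stated in either theorem implies \eqref{en}, and finite energy solutions satisfy \eqref{RS1} by Lemma \ref{chain}. So it suffices to prove the first claim. Suppose that $u$ satisfies \eqref{RS1} and \eqref{en}. Then $v=R_j(u)$ solves
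\[
v_t-\dive\big(R_j'(u)|\nabla u|^{p-2}\nabla u\big)=f+\rho_j,\qquad v(0)=R_j(u_0),
\]
where $\rho_j=(R_j'(u)-1)f-R_j''(u)|\nabla u|^p$. By \eqref{en},
\[
\|\rho_j\|_{L^1(Q_T)}\le\iint_{\{|u|>j\}}f+c\,j^{1-\sigma}\longrightarrow0 .
\]

For $\eps>0$ let $W=(\eps+|x|)^{-\kappa}-(\eps+1)^{-\kappa}$. This Lipschitz function vanishes on $\partial\Omega$ and satisfies $0\le W\le u_0$. Moreover $\Delta_pW\in L^1(\Omega)$, and
\[
-\Delta_pW=\kappa^{p-1}\dive\Big((\eps+|x|)^{-(\kappa+1)(p-1)}\frac x{|x|}\Big)\le f .
\]
Take $j>1+\max W$, so that $v(0)\ge W$, and test the equation of $W-v$ with $T_1((W-v)_+)$. On the set $\{0<W-v<1\}$ we have $|v|<j$, so $v=u$ and $R_j'(u)=1$ there. The flux term is therefore nonnegative by monotonicity, and
\[
\io\Theta\big((W-v(t))_+\big)\le\|\rho_j\|_{L^1(Q_T)}\qquad\text{for all }t .
\]
Letting $j\to\infty$ and then $\eps\to0$, we find $u\ge|x|^{-\kappa}-1$ a.e.\ in $Q_T$. As $\kappa\beta p^*=N$, it follows that $u(t)\notin L^{\beta p^*}(\Omega)$ for a.e.\ $t$. This contradicts \eqref{en}, by Sobolev's inequality for $(1+|u|)^\beta-1$.
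\end{proof}

\end{document}
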